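# Sharp integrability conditions for the Itô formula for the squared norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyöngy and Šiška proved Itô's formula for $|v|_H^2$ when $v$ takes values in $V_1\cap\dots\cap V_m$, with $\|v\|_{V_i}\in L^{p_i}$ and the $i$-th drift in $L^{q_i}(V_i^*)$. We prove the formula under weaker conditions, with an arbitrary $H$-valued semimartingale as noise. We then determine exactly which bounds on the decreasing rearrangements of these norms imply the formula. We also show that integrability of the products $\|v\|_{V_i}\|v_i^*\|_{V_i^*}$, which suffices for $m=1$, does not suffice for $m=2$. One application is the energy equality for the Navier–Stokes equations in $L^{4,\infty}_tL^4_x$ on any domain.

## 1. Introduction

Consider a process with values in a dense subspace $V$ of a Hilbert space $H$ that satisfies
$$v(t)=\int_{(0,t]}v^*(s)\,dA(s)+h(t)\qquad dA\times\mathbb P\text{-a.e.}$$
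Here $A$ is increasing, $v^*$ is a process of functionals on $V$, and $h$ is $H$-valued. Itô's formula for $|v|^2$ goes back to Pardoux [12] and Krylov–Rozovskii [7]. The best abstract results known to me are the following. In each, $h$ is a locally square integrable martingale.

* Gyöngy–Krylov [4] treat one Banach space $V$. They assume that $\|v\|$, $\|v^*\|$ and $\|v\|\,\|v^*\|$ are locally $dA$-integrable.
* Gyöngy–Šiška [6, Theorem 2.1] treat $V=\bigcap_{i\le m}V_i$ and $v^*=\sum v_i^*$. They assume $\|v\|_{V_i}\in L^{p_i}_{\rm loc}(dA)$ and $\|v_i^*\|_{V_i^*}\in L^{q_i}_{\rm loc}(dA)$ with conjugate exponents. This contains [4].
* Gyöngy–Krylov [5] allow an additional drift in $L^1(0,T;H)$, for Hilbert $V$, $p=2$ and continuous noise.

There are also versions for particular Orlicz-type and $L^1$ settings [3, 10, 11, 13]. Among these, [11] allows semimartingale noise, and [3] allows time-dependent spaces, which we do not consider.

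The new results are as follows.

1. Theorems 1 and 2 give two sufficient conditions, from which the three results listed above follow. The first improves on them even for $m=1$, since $\|v\|\,\|v^*\|$ need not be integrable. The second allows infinitely many spaces and nonseparable $V$.
2. Theorem 4 gives necessary and sufficient conditions for a family of rearrangement bounds to imply the formula.
3. Theorem 5 shows that the product condition of [4] does not extend to two spaces.

The discrete energy identity and the projection argument in Section 3 come from [4, 6, 7]. Randomly shifted grids are Doob's device, also used there. The main new step is to delete the grid points at which $v$ is large. Splitting time along level sets appears, in a different argument, in [2]. Kernel bounds of the form (4) appear in the theory of traces on the diagonal [14]. The example in Section 6 was suggested by the Lyons–Zheng forward–backward decomposition [9].

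## 2. Setting and results

Fix $T<\infty$ and a filtered probability space satisfying the usual conditions. Let $H$ be a separable real Hilbert space with norm $|\cdot|$.

Let $A$ be adapted, nondecreasing and càdlàg, with $A(0)=0$. Write $\mu$ for the random measure $dA$ on $(0,T]$, and $\int_0^t$ for $\int_{(0,t]}$. Integrals in time without limits are over $(0,T]$.

Let $h=h(0)+M+N$ be a càdlàg $H$-valued semimartingale. Here $M$ is a locally square integrable martingale and $N$ is adapted and of finite variation. The quadratic variation of $h$ is
$$[h]_t=|h(t)|^2-|h(0)|^2-2\int_0^t(h(s-),dh(s)).$$

**General setting.** $V$ is a dense linear subspace of $H$. The process $v$ is $V$-valued and progressive in $H$, and each $v^*(s,\omega)$ is a linear functional on $V$. Put
$$K(s,t)=\langle v^*(s),v(t)\rangle,\qquad g(s)=K(s,s),\qquad \langle z(t),\varphi\rangle=\int_0^t\langle v^*,\varphi\rangle\,dA .$$
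We write $g_\pm$ for the positive and negative parts of $g$. We assume:

* $K$ is jointly measurable in $(s,t,\omega)$, and $\langle v^*,\varphi\rangle$ is progressive for each $\varphi\in V$.
* Almost surely, $\langle v^*,\varphi\rangle\in L^1(\mu)$ for all $\varphi\in V$.
* There is a progressive set $\Gamma\subset(0,T]\times\Omega$, with $\mu(\Gamma^c)=0$ a.s., on which
$$(v(t),\varphi)=\langle z(t),\varphi\rangle+(h(t),\varphi)\quad\text{for all }\varphi\in V.\tag{1}$$

**Banach setting.** $V$ is a separable Banach space, continuously and densely embedded in $H$. The process $v$ is progressive in $V$. The process $v^*$ is $V^*$-valued and weak\* progressive, with $\|v^*\|_{V^*}\in L^1(\mu)$ a.s. For each $\varphi\in V$, the equality in (1) holds $dA\times\mathbb P$-a.e. Testing with a countable dense set shows that this is a case of the general setting.

**Intersection setting.** This is the Banach setting with $V=V_1\cap\dots\cap V_m$, normed by $\sum_i\|\cdot\|_i$, and $v^*=\sum_i v_i^*$. Each $v_i^*$ is $V_i^*$-valued, and $\langle v_i^*,\varphi\rangle$ is progressive for $\varphi\in V$. Put
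$$\eta_i=\sup\{\langle v_i^*,\varphi\rangle:\varphi\in V,\ \|\varphi\|_i\le1\}\le\|v_i^*\|_{V_i^*}.$$
This process is progressive by separability. We assume $\eta_i\in L^1(\mu)$ a.s.

**Definition.** We say that *Itô's formula holds* if the following are true almost surely.

* $z(t)\in H$ for all $t$, and the adapted process $y=z+h$ is càdlàg in $H$. By (1), $y=v$ $\mu$-a.e.
* $g\in L^1(\mu)$, and $v^*(s)\in H$ whenever $\Delta A(s)>0$.
* For all $t\le T$,
$$|y(t)|^2=|h(0)|^2+2\int_0^t\langle v^*,v\rangle\,dA+2\int_0^t(y(s-),dh(s))-\int_0^t|v^*|^2\Delta A\,dA+[h]_t.\tag{2}$$

This is the conclusion of [6]. The version there on $[0,\tau)$, for a stopping time $\tau$, follows on replacing $dA$ by $1_{t<\tau}\,dA$ and letting $T\to\infty$.

### Sufficient conditions

**Theorem 1.** In the Banach setting, assume $g_+\in L^1(\mu)$ a.s. Suppose there are progressive sets $G_n$ and measurable processes $\sigma_n\ge0$, with $\sigma_n\in L^1(\mu)$ a.s., such that
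$$|K(s,t)|\le\sigma_n(s)\ \text{ for all }s\text{ and all }t\in G_n,\qquad \int_{G_n^c}(1+\sigma_n)\,dA\to0\ \text{ in probability}.\tag{3}$$
Then Itô's formula holds.

In applications, the hypothesis on $g_+$ typically comes from coercivity.

**Theorem 2.** In the general setting, suppose that for almost every $\omega$ there are

* a $\sigma$-finite measure space $(X,\nu)$ and a separable Banach space $W$,
* a measurable $w:(0,T]\times X\to W$ and a weak\* measurable $f:(0,T]\times X\to W^*$,
* $[0,\infty]$-valued functions $\alpha,\beta\in L^1(\mu\otimes\nu)$,

such that for all $s,t,x$,
$$K(s,t)=\int_X\langle f(s,x),w(t,x)\rangle\,\nu(dx),\qquad|\langle f(s,x),w(t,x)\rangle|\le\alpha(t,x)+\beta(s,x).\tag{4}$$
Then Itô's formula holds. These objects need not be adapted, or even measurable in $\omega$.

In the Banach setting, with $X$ a point, the hypothesis is just $|K(s,t)|\le\alpha(t)+\beta(s)$ with $\alpha,\beta\in L^1(\mu)$.

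For another example in the general setting, let $V\subset W^{1,1}(D)$ and $\langle v^*,\varphi\rangle=\int_Df\cdot\nabla\varphi\,dx$, with $f$ and $\nabla v$ jointly measurable. Let $\Phi(x,\xi)\ge0$ be a Carathéodory function, even in $\xi$, with $\Phi(x,0)=0$ and conjugate $\Phi^*$. By Young's inequality, (4) holds if
$$\int\!\!\int_D\big(\Phi(x,\nabla v)+\Phi^*(x,f)\big)\,dx\,dA<\infty.$$
Provided (1) holds on all of $V$, no doubling condition and no regularity in $x$ is needed.

For $F\ge0$, let $F^\downarrow(r)=\inf\{\lambda\ge0:\mu(F>\lambda)\le r\}$ be its decreasing rearrangement. Write $F\in L^{p,\infty}$ if $r^{1/p}F^\downarrow(r)$ is bounded. Write $F\in L_0^{p,\infty}$ if, in addition, this quantity tends to $0$ as $r\to0$. Thus $L^p\subset L^{p,\infty}_0$.

**Corollary 3.** In the intersection setting, Itô's formula holds if

**(a)** $\displaystyle\sum_i\int_0^\infty\|v\|_i^\downarrow(r)\,\eta_i^\downarrow(r)\,dr<\infty$ a.s.

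It also holds if $g_+\in L^1(\mu)$ a.s. and one of the following is true.

**(b)** There are positive numbers $r_n\to0$ and $\lambda_{i,n}$ such that, for each $i$,
$$\mathbb P\big(\|v\|_i^\downarrow(r_n)>\lambda_{i,n}\big)\to0,\qquad\lambda_{i,n}\int_0^{r_n}\eta_i^\downarrow\,dr\to0\ \text{ in probability}.$$

**(c)** For each $i$ there are conjugate $p_i,q_i\in(1,\infty)$ such that either $(\|v\|_i,\eta_i)\in L_0^{p_i,\infty}\times L^{q_i,\infty}$ a.s., or $(\|v\|_i,\eta_i)\in L^{p_i,\infty}\times L_0^{q_i,\infty}$ a.s.

**(d)** $m=1$, and $\lambda_n\int_{\{\|v\|>\lambda_n\}}\|v^*\|\,dA\to0$ in probability for some numbers $\lambda_n\to\infty$.

By Hölder's inequality, (a) contains the theorem of [6]. It also covers all pairs of associate rearrangement-invariant spaces, such as Lorentz and Orlicz pairs. Since $\lambda1_{\|v\|>\lambda}\le\|v\|1_{\|v\|>\lambda}$, case (d) contains the theorem of [4]. The extra drift in [5] can be included in $h$.

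Case (c) goes beyond integrability of the product. For example, on $(0,1]$ with $A(t)=t$, it allows $\|v(t)\|\asymp t^{-1/p}/\log(e/t)$ and $\|v^*(t)\|\asymp t^{-1/q}$.

### Sharpness

A *gauge* is a family $(a_i,B_i)_{i\le m}$ of deterministic functions. Each $a_i:(0,1]\to(0,\infty)$ is nonincreasing. Each $B_i$ is continuous, concave and strictly increasing on $[0,1]$, with $B_i(0)=0$.

Data in the intersection setting *obey the gauge* if almost surely there is $\Lambda<\infty$ with
$$\|v\|_i^\downarrow(r)\le\Lambda a_i(r),\qquad\int_0^r\eta_i^\downarrow\le\Lambda B_i(r)\qquad(0<r\le1,\ i\le m).$$

**Theorem 4.** Fix a gauge.

1. Itô's formula holds for all data obeying the gauge if and only if
$$\sum_i\int_0^1a_i\,dB_i<\infty.$$
2. Itô's formula holds for all data obeying the gauge and having $g_+\in L^1(\mu)$ a.s. if and only if
$$\liminf_{r\to0}\sum_ia_i(r)B_i(r)=0.$$

The counterexamples are deterministic, with Hilbert spaces $V_i$, $A(t)=t$ and $h=0$.

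The rearrangements in Corollary 3(a) can be dropped when $m=1$, by (d). They cannot be dropped when $m=2$.

**Theorem 5.** There are deterministic data with $m=2$, Hilbert spaces $V_1,V_2\subset H$, $T=1$, $A(t)=t$ and $h=0$, such that
$$\int_0^1\Big(e^{\|v\|_i}+\|v_i^*\|_{V_i^*}+\|v\|_i\,\|v_i^*\|_{V_i^*}\Big)dt<\infty\qquad(i=1,2),$$
but $|v(t)|\to1$ as $t\downarrow0$. Since $y(0)=0$, Itô's formula fails.

### An application

Let $D\subset\mathbb R^3$ be any open set. Let $H$ and $V$ be the closures of the divergence-free $C_c^\infty(D)$ fields in $L^2$ and $H^1$ respectively.

**Corollary 6.** Let $v$ be progressive, with paths in $L^2(0,T;V)\cap L^{4,\infty}(0,T;L^4)$. Suppose that for each $\varphi\in V$ and almost every $(t,\omega)$,
$$(v(t),\varphi)=\int_0^t\!\!\int_D(v\otimes v-\nabla v):\nabla\varphi\,dx\,ds+(h(t),\varphi).$$
Then Itô's formula holds, with $g=-\|\nabla v\|_{L^2}^2$. In particular, if $h\equiv v_0$ is constant, then $v$ has an $H$-continuous version, and this version satisfies
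$$|v(t)|^2+2\int_0^t\|\nabla v\|_{L^2}^2\,ds=|v_0|^2\qquad(0\le t\le T).$$

*Proof.* We have $\|v\|_V\in L^2\subset L_0^{2,\infty}$ and $\|v^*\|_{V^*}\le\|v\|_V+\|v\|_{L^4}^2\in L^{2,\infty}$. Also $\int_D u\otimes u:\nabla u\,dx=0$ for $u\in V$, by density and the embedding $V\subset L^4$. Apply Corollary 3(c). ∎

In the deterministic case, Lions [8] requires $L^4_tL^4_x$. Cheskidov and Luo [2], as part of a result in Besov spaces on $\mathbb R^3$ and $\mathbb T^3$, obtain $L^{q,\infty}_tL^p_x$ with $2/p+2/q=1$ and $p>4$. Corollary 6 gives the endpoint $p=4$, which their theorem excludes.

## 3. A criterion in terms of Riemann sums

We work in the general setting. Fix an orthonormal basis $(e_i)\subset V$ of $H$. Let $P_k$ be the orthogonal projection onto the span of its first $k$ elements.

**Lemma 7.** Let $\xi$ range over predictable $H$-valued processes with $|\xi|\le1$. Let $(\tau_j)$ range over nondecreasing sequences of stopping times in $[0,T]$. Then the variables
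$$\sup_t\Big|\int_0^t(\xi,dh)\Big|,\qquad\sum_j|h(\tau_j)-h(\tau_{j-1})|^2$$
are bounded in probability. If $h$ is replaced by $(1-P_k)h$, they tend to $0$ in probability as $k\to\infty$, uniformly in $\xi$ and $(\tau_j)$.

*Proof.* Treat $M$ and $N$ separately. By localisation, assume $\mathbb E|M(T)|^2<\infty$. For $(1-P_k)M$, the second moment of the first variable and the mean of the second are both at most $4\mathbb E|(1-P_k)M(T)|^2$. This tends to $0$.

For $(1-P_k)N$, the two variables are bounded by its total variation and by the square of that variation. Write $dN=n\,d\mathrm{Var}(N)$ with $|n|=1$. The variation is then $\int|(1-P_k)n|\,d\mathrm{Var}(N)$, which tends to $0$.

The same bounds with $P_0=0$ give boundedness in probability. ∎

A *sampling* is a progressive set $S\subset\Gamma$ with finite sections. Its *mesh* is the supremum of $\mu(J)$ over intervals $J\subset(0,T]$ disjoint from $S$. For a function $w$ of time, put
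$$w_S^-(s)=w\big(\max (S\cap(0,s])\big),\qquad w_S^+(s)=w\big(\min (S\cap[s,T])\big),$$
with value $0$ when the set in question is empty.

**Proposition 8.** Assume $g_+\in L^1(\mu)$ a.s. Suppose there are samplings $S_n$ and measurable random sets $G_n$ such that, with $v_n^\pm=v_{S_n}^\pm$,
$$\operatorname{mesh}S_n\to0,\qquad\mu(G_n^c)\to0,\qquad\varepsilon_n:=\sum_\pm\int\big|\langle v^*,v_n^\pm\rangle-1_{G_n}g\big|\,dA\to0$$
in probability. Then Itô's formula holds.

*Proof.* Pass to a subsequence along which the three limits hold a.s.

Let $\tau_1<\tau_2<\dots$ be the points of $S_n$, with $\tau_j=\infty$ once they are exhausted, and let $\tau_0=0$. These are stopping times. Sums over $j$ will run over $j\ge1$ with $\tau_j\le T$. Put
$$\ell_n(t)=\max\{\tau_j:\tau_j\le t\},\qquad z_n(t)=z(\ell_n(t)),\qquad d_j=z(\tau_j)-z(\tau_{j-1}).$$
By (1), $z(\tau_j)=v(\tau_j)-h(\tau_j)\in H$ for $j\ge1$. So $z_n$ is an adapted, right-continuous, $H$-valued step process. Set
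$$I_n(t)=\int_0^t(z_n(s-),dh(s)),\qquad Q_n(t)=\sum_{\tau_j\le t}|d_j|^2.$$

The increment of $|z|^2+2(z,h)$ from $\tau_{j-1}$ to $\tau_j$ equals
$$2(d_j,v(\tau_j))+2\big(z(\tau_{j-1}),h(\tau_j)-h(\tau_{j-1})\big)-|d_j|^2.$$
Sum these increments and add $2(z_n(t),h(t)-h(\ell_n(t)))$. This gives, for every $t$,
$$|z_n(t)|^2+2(z_n(t),h(t))=2\int_0^{\ell_n(t)}\langle v^*,v_n^+\rangle\,dA+2I_n(t)-Q_n(t).\tag{5}$$

**Step 1: $z$ is bounded in $H$.** By (5),
$$\tfrac12|z_n(t)|^2+2\int_0^{\ell_n(t)}1_{G_n}g_-\,dA\le C_n+2I_n(t),\tag{6}$$
where $C_n=2\sup_t|h(t)|^2+2\int g_+\,dA+2\varepsilon_n$. The sequence $C_n$ converges a.s. to a finite limit.

Let $\rho=\inf\{t:|z_n(t)|>R\}$. On $\{\rho\le T\}$, inequality (6) gives
$$\tfrac12R^2\le C_n+2R\int_0^T(\xi,dh),\qquad\text{where }\xi(s)=R^{-1}z_n(s-)1_{s\le\rho}\text{ satisfies }|\xi|\le1.$$
By Lemma 7, $\limsup_n\mathbb P(\sup_t|z_n(t)|>R)\to0$ as $R\to\infty$. Fatou's lemma then gives
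$$Z:=\liminf_n\sup_t|z_n(t)|<\infty\quad\text{a.s.}$$

Since $\mu((\ell_n(t),t])\le\operatorname{mesh}S_n$, we have $\langle z(t)-z_n(t),\varphi\rangle\to0$ uniformly in $t$, for each $\varphi\in V$. Hence $|\langle z(t),\varphi\rangle|\le Z|\varphi|$. Thus $z(t)\in H$ and $|z(t)|\le Z$ for all $t$. It follows that $|z_n(t)|\le Z$ for all $n$ and $t$.

By density of $V$, the process $z$ is adapted and weakly càdlàg. For now, $z(s-)$ denotes the weak left limit. Then $\Delta z=v^*\Delta A$, so $v^*(s)\in H$ at the atoms of $\mu$. Density also gives
$$\sup_t\sup_{x\in C}|(z(t)-z_n(t),x)|\to0\quad\text{for every relatively compact }C\subset H.\tag{7}$$

**Step 2: the integrals converge.** The processes $\xi_n(s)=z(s-)-z_n(s-)$ are predictable, and they tend weakly to $0$ by (7). They are bounded by $2R$ up to and including the stopping time $\inf\{t:|z(t)|>R\}$. This time is infinite on $\{Z\le R\}$. Write
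$$\int(\xi_n,dh)=\sum_{i\le k}\int(\xi_n,e_i)\,d(h,e_i)+\int(\xi_n,d(1-P_k)h).$$
After stopping, apply dominated convergence for real stochastic integrals to the finite sum, and Lemma 7 to the last term. This shows that
$$I_n\to I:=\int_0^\cdot(z(s-),dh(s))$$
uniformly in probability. Pass to a further subsequence so that the convergence is a.s.

The indicator of $G_n\cap(0,\ell_n(T)]$ tends to $1$ in $\mu$-measure. So (6) and Fatou's lemma give $g_-\in L^1(\mu)$. Consequently
$$\int|\langle v^*,v_n^\pm\rangle-g|\,dA\to0\quad\text{a.s.}\tag{8}$$

**Step 3: $z_n(t)\to z(t)$ strongly for every $t$.** Put $\ell=\ell_n(t)$ and $x_n=z(t)-z_n(t)$. If $\ell=0$, then $|x_n|^2=(x_n,z(t))$. Otherwise $z_n(t)=v(\ell)-h(\ell)$, so
$$|x_n|^2=(x_n,z(t)+h(\ell))-\int_{(\ell,t]}\langle v^*,v_n^-\rangle\,dA.$$
The range of the càdlàg path $h$ is relatively compact. Thus (7), (8) and $\mu((\ell,t])\to0$ give $|x_n|\to0$.

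We can now pass to the limit in (5). Almost surely, $Q(t)=\lim_nQ_n(t)$ exists for all $t$, and
$$|z(t)|^2+2(z(t),h(t))=2\int_0^tg\,dA+2I(t)-Q(t).\tag{9}$$

**Step 4: $Q(t)$ equals $\Sigma(t):=\sum_{s\le t}|\Delta z(s)|^2$.** We have $Q_n(t)=\sum_{s\le t}|\Delta z_n(s)|^2$. By (7), $\Delta z_n(s)\to\Delta z(s)$ weakly. Lower semicontinuity gives
$$Q(t)-Q(t')\ge\sum_{t'<s\le t}|\Delta z(s)|^2\qquad(t'<t).$$
So $\Sigma$ is finite, and $Q-\Sigma$ is nondecreasing and starts at $0$. It remains to prove $Q(T)\le\Sigma(T)$.

Let $c_j=z(\tau_j-)-z(\tau_{j-1})$. Let $v_j=v(\tau_j)$ and $h_j=h(\tau_j)$ for $j\ge1$, and let $v_0=h_0=0$. Then $d_j=(v_j-v_{j-1})-(h_j-h_{j-1})$, and
$$\begin{aligned}|d_j|^2-|\Delta z(\tau_j)|^2&=2(c_j,d_j)-|c_j|^2\\&\le2(c_j,v_j-v_{j-1})-2(P_kc_j,h_j-h_{j-1})+|(1-P_k)(h_j-h_{j-1})|^2.\end{aligned}$$
We sum over $j$ and treat the three terms in turn.

The first sum is at most $2\int|\langle v^*,v_n^+-v_n^-\rangle|\,dA$, which tends to $0$ by (8).

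For the second sum, note that
$$|P_kc_j|\le\int_{(\tau_{j-1},\tau_j)}\sum_{i\le k}|\langle v^*,e_i\rangle|\,dA.$$
For fixed $k$, it follows that $\sum_j|P_kc_j|$ is bounded in $n$ and that $\max_j|P_kc_j|\to0$. Hence $\sum_j|P_kc_j|^2\to0$. By the Cauchy–Schwarz inequality and Lemma 7, the second sum tends to $0$ in probability.

The third sum tends to $0$ in probability as $k\to\infty$, uniformly in $n$. This follows from Lemma 7 and $(1-P_k)h(0)\to0$.

Letting $n\to\infty$ and then $k\to\infty$ gives $Q(T)\le\Sigma(T)$ a.s.

**Step 5: conclusion.** Add $|h(t)|^2$ to both sides of (9), and use $\Sigma(t)=\int_0^t|v^*|^2\Delta A\,dA$. This gives (2), with $y(s-)$ understood as a weak limit.

In particular $|y|^2$ is càdlàg. Since $y$ is weakly right-continuous, it is strongly right-continuous.

At the atoms of $\mu$ we have $y=v$. So the jump at $t$ of the right side of (2) is
$$2(\Delta z,y(t))+2(y(t-),\Delta h)-|\Delta z|^2+|\Delta h|^2=|y(t)|^2-|y(t-)|^2.$$
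Hence $|y(s)|\to|y(t-)|$ as $s\uparrow t$, and the left limits are strong as well. ∎

## 4. Construction of samplings

For $r>0$ let $\gamma(r)=\inf\{t\le T:A(t)\ge r\}$, with $\inf\emptyset=\infty$. This is a stopping time. The map $\gamma$ carries Lebesgue measure on $(0,A(T)]$ to $\mu$.

For $\delta>0$, $\theta\in(0,1]$ and a set $G$ of times, define
$$S(\delta,\theta,G)=G\cap\gamma\big(\delta(\mathbb Z+\theta)\cap(0,A(T)]\big).$$
If $G\subset\Gamma$ is progressive, this is a sampling.

**Lemma 9.** Fix $\omega$ and a Borel set $G\subset(0,T]$, and write $S=S(\delta,\theta,G)$. Then
$$\int_0^1\big(\operatorname{mesh}S-\mu(G^c)\big)_+\,d\theta\to0\qquad(\delta\to0).$$
Next let $W$ be a separable Banach space. Let $w:(0,T]\to W$ be Borel and $f:(0,T]\to W^*$ weak\* Borel, and put
$$E(\delta,\theta)=\sum_\pm\int_G|\langle f,w_S^\pm-w\rangle|\,d\mu .$$
Then $\int_0^1E(\delta,\theta)\,d\theta\to0$ as $\delta\to0$ in each of the following cases.

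1. $|\langle f(s),w(t)\rangle|\le\sigma(s)$ for $s,t\in G$, where $\sigma\in L^1(\mu)$.
2. $\mu(G^c)=0$ and $|\langle f(s),w(t)\rangle|\le\alpha(t)+\beta(s)$, where $0\le\alpha,\beta\in L^1(\mu)$.

In case 2 we also have $\int_0^1E\,d\theta\le4\int(\alpha+\beta)\,d\mu$.

*Proof.* Let $U=(0,A(T)]$ and $\hat G=\gamma^{-1}(G)\subset U$. For a function $F$ of time, let $\hat F=F\circ\gamma$ on $U$ and $\hat F=0$ elsewhere.

Let $r^-\le r<r^+$ be the neighbours of $r$ in $\delta(\mathbb Z+\theta)$. For uniformly distributed $\theta$, each of $|r^\pm-r|$ is uniform on $[0,\delta]$. Translation is continuous in measure, so
$$\hat w(r^\pm)\to\hat w(r),\qquad1_{\hat G}(r^\pm)\to1_{\hat G}(r)\qquad\text{in measure on }U\times(0,1].\tag{10}$$

Suppose an interval $J$ misses $S$. Then $\gamma^{-1}(J)$ is an interval of length $\mu(J)$ that contains no lattice point of $\hat G$. Every point $r$ in it at distance more than $\delta$ from its left end has $r^-\notin\hat G$. Hence
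$$\operatorname{mesh}S\le\delta+\mu(G^c)+\operatorname{Leb}\{r\in\hat G:r^-\notin\hat G\}.$$
With (10), this proves the first assertion.

Let $r\in\hat G$ and $s=\gamma(r)$, and fix a sign. If $r^\pm\in\hat G$, monotonicity of $\gamma$ gives
$$w_S^\pm(s)\in\{\hat w(r^\pm),\hat w(r)\}.\tag{11}$$
The second value occurs when $s\in S$. By (10) and (11), the function
$$e^\pm(r,\theta)=|\langle f(s),w_S^\pm(s)-w(s)\rangle|$$
tends to $0$ in measure on $\hat G\times(0,1]$.

In case 1 we have $e^\pm\le2\hat\sigma(r)$, and dominated convergence applies.

In case 2, for almost every $\theta$, all lattice points in $U$ belong to $\hat G$. If $r^\pm\notin U$, then $w_S^\pm(s)$ is either $0$ or $w(s)$. So (11) holds for almost all $(r,\theta)$, and
$$e^\pm\le\hat\alpha(r^\pm)+\hat\alpha(r)+2\hat\beta(r).$$
The right side has integral at most $2\int(\alpha+\beta)\,d\mu$. It converges in $L^1(U\times(0,1])$, because translation is continuous in $L^1$. Vitali's theorem completes the proof. ∎

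To choose the grid independently of $\omega$, we use the following remark. Let $Y_\delta(\theta,\omega)\ge0$ be jointly measurable, with $\int_0^1Y_\delta\,d\theta\to0$ a.s. Then $\int_0^1\mathbb E(1\wedge Y_\delta)\,d\theta\to0$. Hence there are *deterministic* $\delta$ and $\theta$ for which $\mathbb E(1\wedge Y_\delta(\theta))$ is as small as we wish.

**Proof of Theorem 1.** Replace $G_n$ by $G_n\cap\Gamma$. Fix $n$, and apply case 1 of Lemma 9 with $G=G_n$, $w=v$ and $f=v^*$. By the remark, there is a sampling $S_n\subset G_n$ such that
$$Y_n=\big(\operatorname{mesh}S_n-\mu(G_n^c)\big)_++\sum_\pm\int_{G_n}|\langle v^*,v_n^\pm-v\rangle|\,dA$$
satisfies $\mathbb E(1\wedge Y_n)\le1/n$.

Since $S_n\subset G_n$, we have $|\langle v^*,v_n^\pm\rangle|\le\sigma_n$ everywhere. Therefore
$$\varepsilon_n\le Y_n+2\int_{G_n^c}\sigma_n\,dA,\qquad\operatorname{mesh}S_n\le Y_n+\mu(G_n^c).$$
By (3), Proposition 8 applies. ∎

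**Proof of Theorem 2.** By (4), $g\in L^1(\mu)$ a.s. Take $S=S(\delta,\theta,\Gamma)$ and fix $\omega$. Then
$$\sum_\pm\int|\langle v^*,v_S^\pm-v\rangle|\,dA\le\int_XE_x(\delta,\theta)\,\nu(dx),$$
where $E_x$ is the quantity in Lemma 9 for $f(\cdot,x)$ and $w(\cdot,x)$.

By case 2 of Lemma 9 and dominated convergence in $x$, the $\theta$-integral of the right side tends to $0$. The left side and $\operatorname{mesh}S$ are jointly measurable in $(\theta,\omega)$, because $K$ is jointly measurable and the points of $S$ are measurable. The remark now supplies samplings to which Proposition 8 applies, with $G_n=\Gamma$. ∎

**Proof of Corollary 3.** (a) Fix $i$. For $x,x'>0$ put $F(x)=\mu(\|v\|_i>x)$ and $\tilde F(x')=\mu(\eta_i>x')$. Let $O=\{(x,x'):F(x)\le\tilde F(x')\}$, and define
$$\alpha_i(t)=\operatorname{Leb}\{(x,x')\in O:x<\|v(t)\|_i\},\qquad\beta_i(s)=\operatorname{Leb}\{(x,x')\notin O:x'<\eta_i(s)\}.$$
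Splitting the rectangle $(0,\|v(t)\|_i)\times(0,\eta_i(s))$ along $O$ gives $\|v(t)\|_i\,\eta_i(s)\le\alpha_i(t)+\beta_i(s)$. By Fubini's theorem,
$$\int(\alpha_i+\beta_i)\,d\mu=\iint\min\big(F(x),\tilde F(x')\big)\,dx\,dx'=\int_0^\infty\|v\|_i^\downarrow\eta_i^\downarrow\,dr.$$
Sum over $i$, and apply Theorem 2 with $X$ a point.

(b) Take $G_n=\{\|v\|_i\le\lambda_{i,n}\text{ for all }i\}$ and $\sigma_n=\sum_i\lambda_{i,n}\eta_i$. With probability tending to $1$ we have $\mu(G_n^c)\le mr_n$. In that event,
$$\int_{G_n^c}\eta_i\,dA\le\int_0^{mr_n}\eta_i^\downarrow\le m\int_0^{r_n}\eta_i^\downarrow.$$
So (3) holds.

(c) Let $r_n=1/n$, and put
$$X_{i,n}=r_n^{1/p_i}\|v\|_i^\downarrow(r_n),\qquad Y_{i,n}=r_n^{-1/p_i}\int_0^{r_n}\eta_i^\downarrow.$$
Both sequences are bounded in probability, and one of them tends to $0$ in probability. Choose numbers $\kappa_{i,n}>0$ with $\mathbb P(X_{i,n}>\kappa_{i,n})\to0$ and $\kappa_{i,n}Y_{i,n}\to0$ in probability. If $X_{i,n}\to0$, this is achieved by letting $\kappa_{i,n}\to0$ slowly. If $Y_{i,n}\to0$, let $\kappa_{i,n}\to\infty$ slowly. Now apply (b) with $\lambda_{i,n}=\kappa_{i,n}r_n^{-1/p_i}$.

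(d) Apply Theorem 1 with $G_n=\{\|v\|\le\lambda_n\}$ and $\sigma_n=\lambda_n\|v^*\|$. ∎

**Remark.** Part (a) extends to $m=\infty$ within the general setting. Suppose that $V$ lies in separable Banach spaces $V_1,V_2,\dots$, and that $\langle v^*,\varphi\rangle=\sum_i\langle v_i^*,\varphi\rangle$ converges absolutely. Suppose also that $v$ is measurable in each $V_i$ and that each $v_i^*$ is weak\* measurable. Then apply Theorem 2 with $X=\mathbb N$, with $W$ the $\ell^1$-sum of the $V_i$, and with the same $\alpha_i,\beta_i$.

## 5. Proof of Theorem 4

**Sufficiency in part 1.** Hardy's lemma [1, Chapter 2] states the following for nonnegative functions. If $\int_0^rF_1\le\int_0^rF_2$ for all $r$, then $\int aF_1\le\int aF_2$ for every nonincreasing $a$. It gives
$$\int_0^1\|v\|_i^\downarrow\eta_i^\downarrow\,dr\le\Lambda^2\int_0^1a_i\,dB_i<\infty.$$
The integral over $r>1$ is at most $\|v\|_i^\downarrow(1)\int\eta_i\,dA$. Apply Corollary 3(a).

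**Sufficiency in part 2.** Choose $r_n\to0$ with $\kappa_n=\sum_ia_i(r_n)B_i(r_n)\to0$. Then Corollary 3(b) applies with $\lambda_{i,n}=\kappa_n^{-1/2}a_i(r_n)$.

For necessity, take $T=1$, $A(t)=t$ and $h=0$. Let $\ell^2(w)$ be the sequence space with norm $(\sum_k w_k^2x_k^2)^{1/2}$, and let $e_k$ be the unit coordinate vectors.

**Necessity in part 1.** Suppose $\int_0^1a\,dB=\infty$ for $(a,B)=(a_1,B_1)$, and normalise $B(1)=1$. For $k\ge0$ let $t_k=B^{-1}(2^{-k})$. Put $\delta_0=a(1)$ and $\delta_k=a(t_k)-a(t_{k-1})$ for $k\ge1$. Then
$$\infty=\int_0^1a\,dB\le\sum_{k\ge1}2^{-k}a(t_k)\le2\sum_{k\ge0}2^{-k}\delta_k.$$

Let $J=\{k:\delta_k\ge2^{-k}\}$. For $k\in J$, put $c_k=(2^{-k}\delta_k)^{1/2}$ and $w_k=2^kc_k$. Then
$$w_k\ge1,\qquad c_kw_k=\delta_k,\qquad\sum_{k\in J}c_k^2=\infty.$$
On the index set $J$, take $H=\ell^2$, $V_1=\ell^2(w)$, and $V_i=\ell^2(1/w)$ for $i>1$.

Let $\phi$ equal $1$ on $[0,\frac12]$, equal $0$ on $[1,\infty)$, and be affine in between. Define the locally finite sum
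$$u(r)=\sum_{k\in J}c_k\,\phi(2^kB(r))\,e_k,\qquad0<r\le1.$$
Then $u(1)=0$, and
$$\|u(r)\|_1\le\sum_{k:\,t_k>r}\delta_k\le a(r),\qquad\|u(r)\|_i\le\sum_k2^{-k}\le2\quad(i>1).$$
On $(t_{k+1},t_k)$ only the $k$-th term can vary. So $\|u'(r)\|_{V_1^*}\le2B'(r)$ almost everywhere.

Set $v(t)=u(1-t)$ for $t<1$ and $v(1)=0$. Set $v_1^*=v'$, and $v_i^*=0$ for $i>1$. Equation (1) holds for $t<1$. The data obey the gauge, since $a$ and $B'$ are nonincreasing. But $|v(t)|^2\to\sum_Jc_k^2=\infty$ as $t\uparrow1$, so $v$ has no càdlàg version.

**Necessity in part 2.** Suppose the lower limit is positive. Then
$$c:=\inf_{0<r\le1}\max_ia_i(r)B_i(r)>0.$$
Let $\rho_0=1$. For $n\ge1$, choose $i_n$ and then $\rho_n$ so that
$$a_{i_n}(\rho_{n-1})B_{i_n}(\rho_{n-1})\ge c,\qquad B_{i_n}(\rho_n)=\tfrac12B_{i_n}(\rho_{n-1}).$$
Concavity gives $\rho_n\le\rho_{n-1}/2$. So $t_n=\frac12\sum_{k\ge n}\rho_k$ satisfies $t_n\le\rho_n$. The interval $J_n=(t_{n+1},t_n]$ has length $\rho_n/2$.

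Take $H=\ell^2$ and $V_i=\ell^2(w_i)$, where $w_{i,n}=a_i(\rho_{n-1})\ge a_i(1)$ for $n\ge1$. On $J_n$, let $v$ move at constant speed along the quarter circle from $e_{n+1}$ to $e_n$. Let $v=e_1$ on $(t_1,1]$. On $J_n$ we have $\|v(t)\|_i\le a_i(\rho_n)\le a_i(t)$. The bound $\|v(t)\|_i\le a_i(t)$ also holds on $(t_1,1]$.

On $J_n$, put $v_{i_n}^*=v'$. Put $v_i^*=0$ in all other cases. The speed on $J_n$ is $\pi/\rho_n$, so for $i=i_n$,
$$\|v_i^*\|_{V_i^*}\le\frac{\pi}{\rho_n\,a_i(\rho_{n-1})}\le\frac{2\pi}{c}\,\frac{B_i(\rho_n)}{\rho_n}\qquad\text{on }J_n.$$

Fix $i$ and $r$. On the intervals with $i_n=i$ and $\rho_n>r$, concavity bounds this by $(2\pi/c)B_i(r)/r$. Along the indices with $i_n=i$, the numbers $B_i(\rho_n)$ decrease at least by a factor $2$ at each step. So the intervals with $i_n=i$ and $\rho_n\le r$ contribute at most $(2\pi/c)B_i(r)$ to $\int\eta_i\,dt$. Together, these bounds give
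$$\int_0^r\eta_i^\downarrow\le(4\pi/c)B_i(r).$$
Hence the data obey the gauge.

Since $v(t)\to0$ weakly as $t\downarrow0$, equation (1) holds with $h=0$. Since $|v|=1$ on $(0,1]$, we have $g=0$ a.e. Formula (2) would then give $v=0$ a.e., which is false. ∎

## 6. Proof of Theorem 5

We again rotate through an orthonormal sequence, now in many small steps. During each rotation, the first norm grows geometrically and the second decays geometrically. Each increment is split into two parts: one acts on later points of the path, and the other on earlier points.

**The vertices.** For $j\ge1$ put
$$N_j=2^j,\qquad\vartheta_j=\frac{\pi}{2N_j},\qquad\epsilon_j=2^{-13N_j}.$$
Consider the indices $p=(j,k)$ with $0\le k\le N_j$, and call $j$ the *block* of $p$. Order the indices lexicographically, and write $p'$ for the successor of $p$.

Let $\{e_j\}\cup\{\zeta_p\}$ be an orthonormal family in a Hilbert space, and set
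$$u_p=\cos(k\vartheta_j)e_j+\sin(k\vartheta_j)e_{j+1}+\epsilon_j\zeta_p,\qquad d_p=u_p-u_{p'}.$$
Let $H$ be the closed span of the $u_p$.

**The spaces.** For $i=1,2$, let $L_{i,j}=1$ if $i\equiv j\pmod2$, and $L_{i,j}=2^{10N_j}$ otherwise. Define
$$w_1(j,k)=2^{j+k}L_{1,j},\qquad w_2(j,k)=2^{j+N_j-k}L_{2,j}.$$
Let $V_i$ consist of the sums $\sum_px_pu_p$ for which the norm $(\sum_pw_i(p)^2x_p^2)^{1/2}$ is finite.

Since $\sum_pw_i(p)^{-2}<\infty$, these sums converge in $H$ and the embedding is continuous. Pairing with $\zeta_p$ shows that the coefficients are unique. So $V_1$ and $V_2$ are Hilbert spaces. The span of the $u_p$ is dense both in $V=V_1\cap V_2$ and in $H$.

**The main estimate.** Put
$$\bar w_i(p)=\max(w_i(p),w_i(p')),\qquad R(p,q)=\min_{i=1,2}\frac{\bar w_i(p)}{w_i(q)}.$$
We claim that
$$\sum_{p,q}|(d_p,u_q)|\,R(p,q)<\infty.\tag{12}$$
There are three kinds of nonzero terms.

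1. Let $p=(j,N_j)$. Then $d_p=\epsilon_j\zeta_p-\epsilon_{j+1}\zeta_{p'}$, so only $q=p$ and $q=p'$ contribute. All weights in blocks $j$ and $j+1$ lie in $[1,2^{24N_j}]$. The contribution is at most $2\epsilon_j^22^{24N_j}=2^{1-2N_j}$.

2. Let $p=(j,k)$ with $k<N_j$, and let $q=(j,l)$. Then
$$|(d_p,u_q)|\le|\cos((k-l)\vartheta_j)-\cos((k+1-l)\vartheta_j)|+\epsilon_j^2\le(|k-l|+2)\vartheta_j^2.$$
Using $i=1$ when $l>k$ and $i=2$ when $l\le k$, we get $R(p,q)\le2^{1-|k-l|}$. The sum over $k$ and $l$ is $O(N_j\vartheta_j^2)=O(2^{-j})$.

3. Let $p=(j,k)$ with $k<N_j$, and let $q$ lie in block $j\pm1$. For $i\equiv j\pmod 2$ we have $\bar w_i(p)\le2^{j+N_j}$ and $w_i(q)\ge2^{j-1+5N_j}$. So $R(p,q)\le2^{1-4N_j}$. There are $O(N_j^2)$ such pairs, and their inner products are uniformly bounded.

Each of the three bounds is summable in $j$. This proves (12).

Define $f_{i,p}\in V_i^*$ as follows. Put $\langle f_{i,p},u_q\rangle=(d_p,u_q)$ if $i$ is the smallest index attaining the minimum in $R(p,q)$, and $\langle f_{i,p},u_q\rangle=0$ otherwise. For each $p$, only finitely many of these values are nonzero. Then $f_{1,p}+f_{2,p}=d_p$ on $V$, and
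$$\|f_{i,p}\|_{V_i^*}\le\sum_q\frac{|\langle f_{i,p},u_q\rangle|}{w_i(q)}.$$
By (12),
$$\sum_{i,p}\bar w_i(p)\,\|f_{i,p}\|_{V_i^*}<\infty.\tag{13}$$

**The path.** Divide $(0,1]$, from right to left, into consecutive intervals $J_p$. Choose their lengths $l_p>0$ so that
$$\sum_pl_p\exp\big(\bar w_1(p)+\bar w_2(p)\big)<\infty.$$
On $J_p$, let $v$ be affine, with value $u_{p'}$ at the left end and $u_p$ at the right end. On the same interval let $v_i^*=f_{i,p}/l_p$.

Then $v'=v_1^*+v_2^*$ almost everywhere, and $\|v\|_i\le\bar w_i(p)$ on $J_p$. The integrals in Theorem 5 are finite by (13), the bound $\bar w_i\ge1$, and the choice of $l_p$.

Finally, $v(t)\to0$ weakly in $H$ as $t\downarrow0$, so (1) holds with $h=0$. Since $|u_p|\to1$ and $|d_p|\to0$, we have $|v(t)|\to1$. ∎
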